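\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\meas}{\mathcal{M}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\typeA}{\mathbb{A}}
\newcommand{\prog}[1]{\mathtt{#1}}
\newcommand{\real}{\prog{real}}
\newcommand{\iid}{\prog{iid\_normal}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dobs}{d_{\mathrm{obs}}}
\newcommand{\dden}{d_{\mathrm{den}}}
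\newcommand{\dist}{\operatorname{dist}}

\title{No Effective $\V$-Equational System Is Complete\\ for Probabilistic Graded $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric equational systems derive upper bounds on the distance between programs. For graded $\lambda$-calculus, Dahlqvist and Neves gave such a system, proved it complete for the class of all its models, and applied it to a probabilistic language interpreted in Banach spaces. This leaves open whether some choice of axioms captures the actual distances between the programs of that language.

We show that no effective choice does, even approximately. For every $\varepsilon>0$ there is a second-order type at which it is undecidable whether two programs have the largest possible observational distance or are within $\varepsilon$ of each other in the Banach model. Hence every sound, recursively enumerable theory fails to prove any non-trivial bound for some pair of $\varepsilon$-close programs. The language has no loops, recursion, integer type or conditionals, and distances between its first-order real-valued programs are computable. The proof constructs a probabilistic test for Diophantine equations that makes a fixed number of queries to measurable functions on the circle.
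\end{abstract}

\noindent\textbf{Keywords:} $\lambda$-calculus, graded modal type, quantitative equational theory, probabilistic programming, undecidability.

\section{Introduction}\label{sec:intro}

This paper asks how much of the distance between higher-order probabilistic programs can be reached by equational reasoning. A metric equation $v=_q w$ asserts that $v$ and $w$ are at most $q$ apart~\cite{mpp16}. It is an instance of the $\V$-equations of Dahlqvist and Neves, who built deductive systems for them over linear~\cite{dn22} and graded~\cite{dn23} $\lambda$-calculus. In those systems an equation follows from a set of axioms exactly when it holds in all models of the axioms.

Someone who analyses a probabilistic program has one particular distance in mind, however: the total variation distance between the results that can be observed. The main example in~\cite{dn23} is a language with real arithmetic, urn samplers and Gaussian samplers, for which two sound metric axioms are taken from probability theory. One would like to extend this list until every true bound can be derived, or at least every true bound up to a small error. We prove that this cannot be done. The obstruction applies to any proof system whose proofs can be checked mechanically.

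Let us illustrate the reason with a small example. Consider a program that receives a function $f$, usable three times, draws $x$ and $y$ uniformly modulo $1$, and computes
\begin{equation}\label{eq:blr}
 f(x)+f(y)-f(x+y).
\end{equation}
Distances between such programs are suprema over all arguments $f$. If \eqref{eq:blr} almost always vanishes modulo $1$, then $f$ is close to $x\mapsto ax \bmod 1$ for an \emph{integer} $a$. Thus three calls make the environment commit to an integer of unbounded size, although the program has no integer type and no loop. Adding two such functions adds their integers, and composing them multiplies the integers. A fixed number of calls can therefore check a solution of a Diophantine equation.

Three difficulties separate this idea from a theorem about the language of~\cite{dn23}. First, the language cannot copy a real number exactly, compare two numbers, or reduce modulo $1$. Second, its tests are therefore approximate, and composition with $x\mapsto ax$ multiplies errors by the unbounded factor $a$. Third, in the Banach model an argument of graded type need not consist of copies of one function, or even of positive operators. Most of the work lies in overcoming these difficulties.

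\medskip\noindent
\textbf{Contributions and outline.}
\S\ref{sec:calculus} recalls the language and states the main result (Theorem~\ref{thm:main}): a reduction from the halting problem to pairs of programs of one fixed second-order type, which are either perfectly distinguishable or $\varepsilon$-close in the Banach model. \S\ref{sec:test} presents the test for Diophantine equations and proves that it is sound in the presence of noise. A by-product is a classical verifier, using only sampling, addition and equality on the circle, whose optimal acceptance probability cannot be approximated (Corollary~\ref{cor:circle}). \S\ref{sec:program} programs the test and proves the main result. \S\ref{sec:applications} deduces that there is no complete effective theory and no fully abstract model with computable distances. It also shows that distances between first-order programs with a real result are computable.

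\medskip\noindent
\textbf{Related work.}
Complete axiomatisations of total variation and related distances are known in first-order settings~\cite{mpp16,sz26}. At higher order, the completeness theorems of~\cite{dn22,dn23}, and their recent extension to additive disjunction~\cite{ns26}, refer to a class of models. Observational distances for probabilistic $\lambda$-calculi were studied in~\cite{cdl15,cdl17}. Dal Lago, Hoshino and Pistone~\cite{dhp23} showed that observational and equational distances can differ in a deterministic linear calculus. Our result shows that in the probabilistic case no effective set of axioms closes this gap.

The undecidability results for probabilistic programs in~\cite{kkm19,bcjsv20} use loops. For loop-free programs over finite data, quantitative properties such as differential privacy are decidable~\cite{gnp20}. The closest result in spirit is $\mathrm{MIP}^*=\mathrm{RE}$~\cite{mip}, where a finite verifier faces provers with unbounded entanglement. Here the provers are classical, the unbounded resource is the precision of a real number, and~\cite{mip} is not used.

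Several ingredients are borrowed. The test \eqref{eq:blr} is due to Blum, Luby and Rubinfeld~\cite{blr93}, and its Fourier analysis to Bellare et al.~\cite{bchks96}. Checking equations on a witness encoded as a character is the idea of the Hadamard-code proof system in~\cite{almss98}. Representing arithmetic by composition is classical, and Goldfarb~\cite{gol81} used it to reduce Hilbert's tenth problem to second-order unification. We also use the comparison between sampling with and without replacement that underlies~\cite{df80}. To the best of our knowledge, the resulting test and the undecidability theorem are new.

\section{A probabilistic graded $\lambda$-calculus and its distances}\label{sec:calculus}

\subsection{The calculus and its interpretation}

We use the graded $\lambda$-calculus of~\cite[\S2]{dn23} with natural numbers as grades, and the signature of~\cite[\S5.2]{dn23}.

\medskip\noindent\textbf{Types and terms.}
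Types are built from the ground types $\real$ and $\real^+$ with the unit type, $\otimes$, $\multimap$ and $!_k$. Every variable is used exactly once, and a value of type $!_k\typeA$ provides $k$ values of type $\typeA$. The operations are:
\begin{itemize}
\item rational constants of type $\real$, and $+,\ast:\real,\real\to\real$;
\item $\prog{replace}(k,m,n)$ and $\prog{no\_replace}(k,m,n)$, of type $!_k\real$, which draw $k$ times from an urn with $m$ zeros and $n$ ones;
\item $\iid(k;-,-):\real,\real^+\to{}!_k\real$, which draws $k$ independent Gaussian samples with a given mean and standard deviation.
\end{itemize}
We take $\real^+$ to stand for $\R^+=(0,\infty)$, with the positive rationals as constants. Dereliction $\prog{dr}$ turns a term of type $!_1\typeA$ into one of type $\typeA$. By repeated use of the copy construct and dereliction we can \emph{split} a term of type $!_k\typeA$ into $k$ variables of type $\typeA$. For closed $u:\typeA$ we write $!_k u:{}!_k\typeA$ for its promotion.

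\medskip\noindent\textbf{Interpretation.}
The model is the category $\Ban$ of real Banach spaces and linear contractions, with the projective tensor product. The ground types denote the spaces $\meas\R$ and $\meas\R^+$ of finite signed measures with the total variation norm. The type $\typeA\multimap\mathbb{B}$ denotes the bounded operators. The type $!_k\typeA$ denotes the permutation-invariant elements of $\sem{\typeA}^{\otimes k}$. The operations $+$ and $\ast$ push forward product measures, and
\[
 \sem{\iid(k;-,-)}(\mu\otimes\nu)=\iint \Nor(x,\sigma^2)^{\otimes k}\,d\mu(x)\,d\nu(\sigma).
\]
This is a Bochner integral, since the integrand is continuous in norm. Splitting denotes the inclusion $\sem{!_k\typeA}\to\sem{\typeA}^{\otimes k}$, and $\sem{!_k u}=\sem{u}^{\otimes k}$. A closed term denotes a vector of norm at most $1$. We will use the fact that the unit ball of a projective tensor product is the closed convex hull of the elementary tensors of vectors of norm at most $1$~\cite[Chapter 2]{ryan}.

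\subsection{The distances and the main theorem}

For closed terms $v,w:\typeA$, the \emph{denotational} and \emph{observational} distances are
\[
 \dden(v,w)=\norm{\sem v-\sem w},\qquad
 \dobs(v,w)=\sup_{u:\typeA\multimap\real}\norm{\sem{u\,v}-\sem{u\,w}},
\]
where $u$ ranges over closed terms. Since $\sem u$ is a contraction, $\dobs\le\dden\le 2$. With this normalisation, mutually singular probability measures are at distance $2$. Consider the second-order types
\[
 \typeA_k\;=\;{}!_k\real^+\multimap{}!_k(\real\multimap\real\multimap\real)\multimap\real .
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be a recursively enumerable set of positive integers and let $\varepsilon>0$. There are a grade $k$ and computable sequences of closed terms $v_n,w_n:\typeA_k$ such that
\[
 n\in H\ \Longrightarrow\ \dobs(v_n,w_n)=2,
 \qquad\qquad
 n\notin H\ \Longrightarrow\ \dden(v_n,w_n)\le\varepsilon .
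\]
\end{theorem}

The lower bound concerns the smaller distance and the upper bound the larger one. The theorem thus applies to every distance between the two. It also survives the addition of any operations that have an interpretation in $\Ban$.

\section{A probabilistic test for Diophantine equations}\label{sec:test}

\subsection{The test}

Fix $H$. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{mat93}, there is an integer polynomial $P(n,\vec y)$ that has an integer zero $\vec y$ exactly when $n\in H$. Move its negative terms to the other side and introduce an unknown for every intermediate sum and product. This gives a finite system $\mathcal S$, independent of $n$, in unknowns $a_0,\dots,a_m$. Its equations have the forms $a_i+a_j=a_l$ and $a_ia_j=a_l$, one of them is $a_0a_0=a_0$, and
\begin{equation}\label{eq:dprm}
 n\in H\iff \mathcal S\text{ has an integer solution with }a_0\ne0\text{ and }a_1=na_0 .
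\end{equation}
Here $a_0$ plays the role of the constant $1$.

\medskip\noindent\textbf{Expressions.}
The test uses expressions built from constants, arithmetic, calls $f_j(-)$ for $j\le m$, a symbol $Z$, and three \emph{shared variables} $X,Y,U$. They are evaluated at random as follows.
\begin{itemize}
\item The shared variables are drawn once, independently of each other.
\item Each shared variable has a \emph{noise law} on $\R$. Every occurrence of the variable evaluates to its value plus a fresh sample from this law.
\item Every occurrence of $Z$ is a fresh standard Gaussian.
\item Each $f_j$ is a Markov kernel on $\R$, and every call returns a fresh sample.
\end{itemize}
In this section we work in the \emph{periodic setting}: $X,Y,U$ are uniform on $[0,1)$, the kernels satisfy $f_j(x+1)=f_j(x)$, and the noise laws are arbitrary.

Write $B_j$ for the expression $f_j(X)+f_j(Y)-f_j(X+Y)$. A \emph{test} is a pair of expressions $E(0),E(1)$. Figure~\ref{fig:tests} lists the tests for $n$; their number does not depend on $n$. The parameter $c$ guesses a carry. The \emph{score} of a test at tolerance $\eta$ is
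\[
 \Prb\big(|E(0)|\le\eta\big)+\Prb\big(|E(1)|\le\eta\big).
\]

\begin{figure}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Test & $E(c)$ for $c\in\{0,1\}$ & One for each\\
\hline
(lin) & $B_j-c$ & $j\le m$\\
(add) & $f_i(X)+f_j(X)-f_l(X)-c$ & $a_i+a_j=a_l$ in $\mathcal S$\\
(mul) & $f_i(U)+f_l(X)-f_i(U+f_j(X))-c$ & $a_ia_j=a_l$ in $\mathcal S$\\
(prec) & $f_i\big(U+Z\cdot(B_j-c)\big)-f_i(U)$ & $a_ia_j=a_l$ in $\mathcal S$\\
(unit) & $f_0(X)+\frac12-f_0(X+\frac12)-c$ & \\
(par) & $f_1(X)-f_0(nX)-c$ & \\
(noise) & $T-T-c$ & $T\in\{X,Y,U\}$\\
\hline
\end{tabular}
\caption{The tests for the parameter $n$.}\label{fig:tests}
\end{figure}

The test (prec) addresses the amplification of errors mentioned in \S\ref{sec:intro}. It feeds the error of $f_j$ into $f_i$, and so forces $f_j$ to be accurate on the scale that $f_i$ can detect. We write $\{x\}$ for the fractional part of $x$.

\begin{lemma}\label{lem:honest}
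Let $(a_j)$ be a solution as in \eqref{eq:dprm} and put $h_j(x)=\{a_jx\}$. Answer the calls by the functions $h_j$, without noise. Then, for all real values of $X,Y,U$ and of the occurrences of $Z$, every test has $E(0)=0$ or $E(1)=0$.
\end{lemma}
\begin{proof}
We have $\{x\}+\{y\}-\{x+y\}\in\{0,1\}$ for all $x,y$. This covers (lin), (add) and (unit), since $a_0=1$. It also covers (mul), since $a_i\{a_jX\}\equiv a_lX$ modulo $1$. For (prec) take $c=B_j$. For (par) and (noise) take $c=0$.
\end{proof}

\subsection{Frequencies}

Put $e(x)=\exp(2\pi i x)$. For a real random variable $W$ define
\[
 D(W)=\big(\Ex|e(W)-1|^2\big)^{1/2},\qquad\text{so that}\qquad D(W)^2=2-2\operatorname{Re}\Ex\,e(W).
\]
Then $D(W\pm W')\le D(W)+D(W')$, and $D(W)=\sqrt2$ if $W$ is uniform modulo $1$.

\begin{definition}
A periodic kernel $g$ has \emph{frequency} $b\in\Z$ \emph{with error} $\alpha$ if $D(g(T)-bT-\theta)\le\alpha$ for some $\theta\in\R$, where $T$ is uniform on $[0,1)$.
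\end{definition}

For real $t$, let $tg$ be the periodic kernel that multiplies the output of $g$ by $t$.

\begin{lemma}\label{lem:freq}
Let $g$ be a periodic kernel and let $B=g(X)+g(Y)-g(X+Y)$, evaluated with noise.
\begin{enumerate}
\item[(i)] If $g$ has frequencies $b,b'$ with errors $\alpha,\alpha'$, and $\alpha+\alpha'<\sqrt2$, then $b=b'$.
\item[(ii)] The kernel $g$ has some frequency with error $D(B)$.
\item[(iii)] Let $g$ have frequency $b$ with error $\alpha<\sqrt2/3$, let $a\in\Z$, and suppose that $D(rB)\le\alpha$ for all integers $1\le r\le|a|$. Then $ag$ has frequency $ab$ with error $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Subtracting gives $D((b-b')T+\theta-\theta')<\sqrt2$, which is impossible if $b\ne b'$.

(ii) Let $G(x)=\Ex\,e(g(x))$, and let $\xi_1,\xi_2,\xi_3$ be the noise terms in the three arguments. The calls are independent given their arguments, so
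\[
 \Ex\,e(B)=\Ex\Big[G(X+\xi_1)\,G(Y+\xi_2)\,\overline{G(X+Y+\xi_3)}\Big]
 =\sum_{b\in\Z}|\widehat G(b)|^2\,\widehat G(b)\;\Ex\,e\big(b(\xi_1+\xi_2-\xi_3)\big).
\]
Parseval's identity gives $\sum_b|\widehat G(b)|^2\le1$. Hence $|\widehat G(b)|\ge 1-D(B)^2/2$ for some $b$. Choose $\theta$ with $\widehat G(b)=|\widehat G(b)|e(\theta)$. Then $D(g(T)-bT-\theta)^2=2-2|\widehat G(b)|\le D(B)^2$.

(iii) The case $a=0$ is trivial, and by symmetry we may assume $a\ge1$. Suppose that $rg$ has frequency $rb$ with error $\alpha$, where $1\le r<a$. By subadditivity $(r+1)g$ has frequency $(r+1)b$ with error $2\alpha$. By (ii) it also has some frequency with error $\alpha$, and by (i) the two agree. The claim follows by induction.
\end{proof}

We also need an elementary estimate, obtained by comparing a sum with an integral on both sides of the mode:
\begin{equation}\label{eq:wrap}
 \text{if $W$ has a unimodal density bounded by $h$, then $\{W\}$ has a density within $h$ of $1$.}
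\end{equation}

\subsection{Soundness of the test}

To avoid tracking constants we consider a \emph{sequence} of instances along which $\eta\to0$. The parameter $n$, the kernels and the noise laws may all vary along the sequence. We suppress its index and write $o(1)$ for quantities that tend to $0$. We call $W$ \emph{negligible} if $D(W)\to0$, or equivalently if $\dist(W,\Z)\to0$ in probability.

\begin{proposition}\label{prop:periodic}
In the periodic setting, suppose that every test has score at least $1-o(1)$. Then eventually $n\in H$.
\end{proposition}
\begin{proof}
\emph{Step 1: frequencies.}
Every test other than (prec) has the form $E-c$. For $\eta<\frac12$ its score is $\Prb(\dist(E,\{0,1\})\le\eta)$, so $E$ is negligible. In particular $B_j$ is negligible. By Lemma~\ref{lem:freq}(ii), $f_j$ has a frequency $a_j$ with error $o(1)$; let $\theta_j$ be the corresponding constant. We show that the $a_j$ eventually satisfy \eqref{eq:dprm}, using two observations.

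First, the argument $T$ of every call in Figure~\ref{fig:tests} is uniform modulo $1$. Indeed, it is a non-zero integer multiple of a shared variable plus something independent of that variable. So we may replace $f_j(T)$ by $a_jT+\theta_j$ at the cost of a negligible term.

Second, let $S$ stand for any combination of noise terms and constants. If $b\in\Z$ and $bX+S$ is negligible, then eventually $b=0$, since otherwise $bX+S$ is uniform modulo $1$.

\emph{Step 2: the linear conditions.}
By (add), $(a_i+a_j-a_l)X+S$ is negligible, so eventually $a_i+a_j=a_l$. In the same way (par) gives $a_1=na_0$. If $a_0=0$ infinitely often, then (unit) makes $\frac12$ negligible along a subsequence. So eventually $a_0\ne0$.

\emph{Step 3: precision.}
Let $a_ia_j=a_l$ be an equation of $\mathcal S$. We claim that
\begin{equation}\label{eq:prec}
 \sup\{D(rB_j)\mid r\in\Z,\ |r|\le|a_i|\}\longrightarrow0 .
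\end{equation}
We may assume $a_i\ne0$. Up to a negligible term, the expression $E(c)$ of (prec) equals $a_i(B_j-c)Z+S$. So there is a positive sequence $\beta\to0$ with
\[
 \Prb\big(|E(c)|\le\eta\big)\le\Prb\big(\dist(a_i(B_j-c)Z+S,\Z)\le\beta\big)+\beta .
\]
Condition on $B_j$ and $S$, which are independent of $Z$, and put $\lambda=a_i(B_j-c)$. If $|\lambda|>\sqrt\beta$, then by \eqref{eq:wrap} the conditional probability on the right is at most $2\beta(1+1/|\lambda|)\le2\beta+2\sqrt\beta$. Hence
\[
 1-o(1)\le\sum_{c=0,1}\Prb\big(|a_i(B_j-c)|\le\sqrt\beta\big)+o(1).
\]
The two events are eventually disjoint, since $|a_i|\ge1$. Thus $|a_i|\dist(B_j,\{0,1\})\to0$ in probability. This quantity bounds $\dist(rB_j,\Z)$ for all integers $|r|\le|a_i|$, which proves \eqref{eq:prec}.

\emph{Step 4: multiplication.}
By \eqref{eq:prec} and Lemma~\ref{lem:freq}(iii), the kernel $a_if_j$ has frequency $a_ia_j$ with error $o(1)$. Replacing the calls to $f_i$ and $f_l$ in (mul) shows that $a_lX-a_if_j(X+\xi)+S$ is negligible, where $\xi$ is a noise term. Therefore $(a_l-a_ia_j)X+S'$ is negligible, for another combination $S'$ of noise terms and constants. So eventually $a_l=a_ia_j$.
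\end{proof}

When exact arithmetic on the circle is available, the test (prec) can be dropped. This gives a statement that does not refer to any calculus.

\begin{corollary}\label{cor:circle}
Consider the verifier that draws $X,Y,U$ uniformly from $\R/\Z$ and queries measurable functions $f_0,\dots,f_m:\R/\Z\to\R/\Z$. It accepts if the expressions $E(0)$ of \textup{(lin)}, \textup{(add)}, \textup{(mul)}, \textup{(unit)} and \textup{(par)}, evaluated without noise, all vanish in $\R/\Z$. If $n\in H$, then some family of functions is accepted with probability $1$. There is a $\gamma>0$ such that, for all $n\notin H$, every family is accepted with probability at most $1-\gamma$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lem:honest}. If the second fails, there is a sequence with $n\notin H$ and acceptance probability tending to $1$. Along it the listed expressions are negligible. Moreover \eqref{eq:prec} holds, because $B_j\in\Z$ with probability $1-o(1)$. Steps 1, 2 and 4 above use nothing else, so eventually $n\in H$, a contradiction.
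\end{proof}

To leave the periodic setting we will need to know that answers are not too large. The following lemma is a measurable analogue of the Hyers--Ulam stability of additive maps~\cite{hyers}. A sequence $W$ is \emph{bounded in probability} if $\lim_{C\to\infty}\limsup\Prb(|W|>C)=0$.

\begin{lemma}\label{lem:tight}
In the periodic setting, suppose that the test \textup{(lin)} for $j$ has score $1-o(1)$. Then $B_j$ and $f_j(X)$ are bounded in probability.
\end{lemma}
\begin{proof}
We have $|B_j|\le2$ with probability $1-o(1)$. Hence $D(tB_j)^2\le16\pi^2t^2+o(1)$, uniformly in $t\in\R$. Eventually, therefore, $D(tB_j)\le\frac14$ for all $|t|\le\frac1{100}$.

For such $t$, Lemma~\ref{lem:freq}(ii) gives a frequency $b_t$ of $tf_j$ with error $D(tB_j)$. The map $t\mapsto e(tf_j(X))$ is continuous in $L^2$, so by Lemma~\ref{lem:freq}(i) the integer $b_t$ is locally constant in $t$. Since $b_0=0$, all $b_t$ vanish. This means that $|\Ex\,e(tf_j(X))|\ge1-D(tB_j)^2/2$.

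Let $W=f_j(X+Y)-f_j(Y)$, using the calls that occur in $B_j$. Their arguments are independent and uniform modulo $1$, so $W$ is the difference of two independent copies of $f_j(X)$. Thus $\Ex\exp(isW)\ge1-4s^2-o(1)$ uniformly for $|s|\le\frac1{20}$. For $0<u\le\frac1{20}$, the truncation inequality for characteristic functions gives
\[
 \Prb(|W|>2/u)\le\frac1u\int_{-u}^u\big(1-\Ex\exp(isW)\big)\,ds\le3u^2+o(1).
\]
So $W$ is bounded in probability, and so is $f_j(X)=B_j+W$.
\end{proof}

\section{Programming the test}\label{sec:program}

\subsection{From the circle to the line}

The language offers Gaussian samples, and it places no periodicity constraint on function arguments. We compensate by using wide Gaussians and by adding a random integer to every query. Given $\eta$ and $n$, let $N$ be the least power of two with $N\ge n/\eta^2$. In the \emph{Gaussian setting} the expressions of Figure~\ref{fig:tests} are evaluated as follows.
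\begin{itemize}
\item The shared variables have law $\Nor(0,\eta^{-2})$.
\item Their noise laws are $\Nor(0,\sigma_X^2)$, $\Nor(0,\sigma_Y^2)$ and $\Nor(0,\sigma_U^2)$, with arbitrary positive deviations.
\item We are given arbitrary Markov kernels $\kappa_0,\dots,\kappa_m$ on $\R$. A call $f_j(t)$ returns a sample of $\kappa_j(t+K)$, where $K$ is fresh and uniform on $\{0,\dots,N-1\}$.
\end{itemize}
A \emph{round} draws the shared variables once and evaluates both expressions of every test. It \emph{passes} if $\min(|E(0)|,|E(1)|)\le\eta$ for every test.

\begin{proposition}\label{prop:round}
There is a rational $\eta\in(0,\frac12)$ such that, for all $n\notin H$, all kernels $\kappa_j$ and all deviations, a round passes with probability at most $1-\eta$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of instances with $\eta\to0$ and $n\notin H$ in which every test has score at least $1-\eta$. By (noise), a variable with law $\Nor(0,2\sigma_X^2)$ is within $\eta$ of $\{0,1\}$ with probability tending to $1$. Hence $\sigma_X\to0$, and likewise for $Y$ and $U$. So every occurrence of a shared variable is $O(1/\eta)$ in probability.

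Let $g_j$ be the periodic kernel that samples $\kappa_j(\{x\}+K)$ on input $x$. We compare the Gaussian setting with the periodic setting for the $g_j$ and the same noise laws. The variables $t+K$ and $\{t\}+K$ can be coupled so that they differ with probability at most $(|t|+1)/N$. Hence the same is true of a call $f_j(t)$ and a call $g_j(t)$. By \eqref{eq:wrap}, the fractional parts of $X,Y,U$ can be coupled with uniform variables so that they differ with probability $O(\eta)$.

Consider an expression in which the shared variables occur only inside calls, and in which all arguments of calls are $O(n/\eta)$ in probability. As $N\ge n/\eta^2$, these couplings show that its laws in the two settings differ by $o(1)$ in norm. This applies to (lin), (add), (unit) and (par), and to $f_j(X)$ itself. In particular (lin) has score $1-o(1)$ in the periodic setting. By Lemma~\ref{lem:tight}, $f_j(X)$ and $B_j$ are bounded in probability there, and hence in both settings. The comparison therefore applies to (mul) and (prec) too. The expressions of (noise) have the same laws in both settings.

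So all scores in the periodic setting are at least $1-o(1)$. Proposition~\ref{prop:periodic} now contradicts $n\notin H$.
\end{proof}

\subsection{The terms}

Fix $\eta$ as in Proposition~\ref{prop:round}; it depends only on $\mathcal S$. Choose an integer $R$ with $2(1-\eta)^R\le\varepsilon/3$, and let $L$ be the total number of calls in $R$ rounds. Then choose integers $k$ and $M$ with
\[
 k\ge\max(L,\,3R,\,3L^2/\varepsilon),\qquad M\ge3/(\varepsilon\eta^2).
\]
None of these numbers depends on $n$. The random variables $Z$ and $K$ are programmed by
\[
 \prog{Z}=\prog{dr}\,\iid(1;0,1),\qquad
 \prog{K}=0+\sum_{0\le i<\log_2N}2^i\ast\prog{dr}\,\prog{replace}(1,1,1).
\]
The term $v_n:\typeA_k$ is defined as follows.
\begin{enumerate}
\item It splits its two arguments into variables $s_1,\dots,s_k:\real^+$ and $p_1,\dots,p_k:\real\multimap\real\multimap\real$.
\item Number the shared variables of the $R$ rounds from $1$ to $3R$. If the $l$-th one has $r$ occurrences in its round, the term splits $\iid(r;\eta^{-1}\ast\prog Z,s_l)$ into $r$ variables. These are the \emph{copies} of that shared variable.
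\item It returns the sum
\begin{equation}\label{eq:body}
 \sum_{\text{rounds}}\ \sum_{\text{tests}}M\ast\prog Z\ast E(0)\ast E(1)
\end{equation}
plus padding. In \eqref{eq:body} every occurrence of a shared variable is replaced by its own copy, and every $Z$ by $\prog Z$. The $i$-th of the $L$ calls, say $f_j(t)$, is replaced by $p_i\,j\,(t+\prog K)$. The padding consumes the remaining variables. It is the sum of the terms $0\ast(p_i\,0\,0)$ for $i>L$ and $0\ast\prog{dr}\,\iid(1;0,s_l)$ for $l>3R$.
\end{enumerate}
The term $w_n$ is the same, except that it adds $1$ to \eqref{eq:body}. Every variable is used exactly once, so both terms are well typed. They are computable from $n$, which only affects $\prog K$ and the numeral in (par).

Informally, if all products $E(0)\ast E(1)$ are tiny, then $v_n$ returns nearly $0$ and $w_n$ nearly $1$. If one product is not tiny, then both results contain a wide Gaussian that hides the difference.

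Let us compute the denotations. Put $F=\sem{\real\multimap\real\multimap\real}$. After step 1, the two terms denote multilinear contractions $V,W:(\meas\R^+)^k\times F^k\to\meas\R$. Take vectors $\mu=(\mu_l)$ and $\varphi=(\varphi_i)$ whose entries have norm at most $1$.

For $\sigma\in(\R^+)^{3R}$ and $x\in\R^{3R}$, let $V_{\sigma,x}(\varphi)$ be the denotation of \eqref{eq:body} when $p_i$ is interpreted by $\varphi_i$ and every copy of the $l$-th shared variable by $\Nor(x_l,\sigma_l^2)$. No variable occurs twice in \eqref{eq:body}. So this measure is computed from the leaves upwards, by pushing product measures along $+$ and $\ast$ and by applying the operators $\varphi_i(\delta_j)$. Bounded linear maps commute with the Bochner integrals that interpret step 2. With $\Gamma=\Nor(0,\eta^{-2})^{\otimes3R}$ we obtain
\begin{equation}\label{eq:den}
 V(\mu,\varphi)=c_0\iint V_{\sigma,x}(\varphi)\,d\Gamma(x)\,d(\mu_1\otimes\dots\otimes\mu_{3R})(\sigma),
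\end{equation}
and likewise for $W$ with the same scalar $c_0$. This scalar comes from the padding, which denotes $c_0\delta_0$ with $|c_0|\le1$. If the $\mu_l$ are probability measures and the $\varphi_i$ are given by Markov kernels, then $c_0=1$.

\subsection{Solvable instances}

\begin{proposition}\label{prop:yes}
If $n\in H$, then $\dobs(v_n,w_n)=2$.
\end{proposition}
\begin{proof}
Take the functions $h_j$ of Lemma~\ref{lem:honest}, and let $r\ge1$ be an integer. By Weierstrass approximation in $x$ and Lagrange interpolation in $y$, there is a polynomial $P_r(y,x)$ with rational coefficients such that $|P_r(j,x)-h_j(x)|\le1/r$ for all $j\le m$ and all $x\in[-r,r]$ at distance at least $1/r$ from the discontinuities of $h_j$.

Define a closed term $u_r:\real\multimap\real\multimap\real$ as follows. It makes enough approximate copies of its arguments $y$ and $x$, using $\iid(-;y,\tau)$ and $\iid(-;x,\tau)$ for a constant $\tau$. It then evaluates $P_r$ with a different copy for each occurrence of a variable, and multiplies unused copies by $0$. Choose $\tau$ so small that, for all $j\le m$ and $|x|\le r$, the result is within $1/r$ of $P_r(j,x)$ with probability at least $1-1/r$.

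Apply $v_n$ to $!_k(1/r)$ and $!_ku_r$. By \eqref{eq:den}, the result is the law of \eqref{eq:body} for $R$ independent rounds in the Gaussian setting, with deviations $1/r$ and with the kernels given by $u_r$. Realise these experiments on one probability space, using the same shared variables and the same samples of $Z$ and $K$ for all $r$.

By induction on expressions, each expression converges in probability, as $r\to\infty$, to its noise-free value for the functions $h_j$. The only case to check is a call. There the limit of the argument has an absolutely continuous law, so it is almost surely a continuity point of $h_j$, and the claim follows from the choice of $P_r$ and $\tau$. The shift by $K$ does not change the value of $h_j$.

By Lemma~\ref{lem:honest}, every product $E(0)\ast E(1)$ tends to $0$ in probability. So the results of $v_n$ converge weakly to $\delta_0$ and those of $w_n$ to $\delta_1$. Their distance therefore tends to $2$.
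\end{proof}

\subsection{Unsolvable instances}

\begin{proposition}\label{prop:no}
If $n\notin H$, then $\dden(v_n,w_n)\le\varepsilon$.
\end{proposition}
\begin{proof}
\emph{Step 1: elementary tensors.}
An element of $\sem{!_k(\real\multimap\real\multimap\real)}$ equals the average of its permutations. By the description of the unit ball of a projective tensor product, it suffices to show that
\[
 \Ex_\pi\,\norm{V(\mu,\varphi_\pi)-W(\mu,\varphi_\pi)}\le\varepsilon
\]
for all $\mu,\varphi$ with entries of norm at most $1$. Here $\pi$ is a uniformly random permutation of $\{1,\dots,k\}$, and $\varphi_\pi=(\varphi_{\pi(i)})_i$. By \eqref{eq:den}, it is enough to prove for each fixed $\sigma$ that
\begin{equation}\label{eq:goal}
 \Ex_\pi\int\norm{V_{\sigma,x}(\varphi_\pi)-W_{\sigma,x}(\varphi_\pi)}\,d\Gamma(x)\le\varepsilon .
\end{equation}

\emph{Step 2: from operators to kernels.}
Let $C$ be a separable Banach space. Every contraction $L^1(\R)\to C^*$ is integration against a weak$^*$-measurable function from $\R$ to the unit ball of $C^*$~\cite[Theorem VI.8.6]{ds58}. We apply this with $C=C_0(\R)$. On absolutely continuous measures, the contraction $\varphi_i(\delta_j)$ is therefore given by a signed kernel whose values have norm at most $1$. Take the absolute value of this kernel and add the missing mass at $0$. This yields a Markov kernel $\kappa^i_j$ such that
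\begin{equation}\label{eq:dom}
 |\varphi_i(\delta_j)(\nu)|\le\int\kappa^i_j(t)\,d|\nu|(t)\qquad\text{for all absolutely continuous }\nu .
\end{equation}

Fix $\pi$ and $x$. Consider the random evaluation of the $R$ rounds in which the shared variables equal $x$, the deviations are $\sigma$, and the $i$-th call is answered by the kernels $\kappa^{\pi(i)}_j$. We claim that the measure denoted by each subexpression of \eqref{eq:body} is dominated, in absolute value, by its law in this evaluation. This follows by induction. Push-forwards of product measures preserve domination. The argument of a call denotes an absolutely continuous measure, because it has a non-degenerate Gaussian as a convolution factor. So \eqref{eq:dom} applies to it.

\emph{Step 3: the final Gaussian.}
Let $\Lambda$ be the product of the measures denoted by the terms $E(0)\ast E(1)$, over all rounds and tests. With $|y|$ the Euclidean norm,
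\[
 V_{\sigma,x}(\varphi_\pi)-W_{\sigma,x}(\varphi_\pi)=\int\big(\Nor(0,M^2|y|^2)-\Nor(1,M^2|y|^2)\big)\,d\Lambda(y).
\]
We have $\norm{\Nor(0,s^2)-\Nor(1,s^2)}\le\min(2,1/s)$. By Step 2, $|\Lambda|$ is dominated by the joint law of the products in the random evaluation. If some round fails, then $|y|>\eta^2$. The left side of \eqref{eq:goal} is thus at most
\[
 2\,\Prb(\text{all $R$ rounds pass})+\frac1{M\eta^2},
\]
where the probability includes the choice of $\pi$ and $x$.

\emph{Step 4: independence.}
The indices $\pi(1),\dots,\pi(L)$ are drawn from $\{1,\dots,k\}$ without replacement. Drawing them with replacement changes the probability of any event by at most $L^2/(2k)$, which bounds the probability of a repetition. After this change every call is answered independently by one of the averaged kernels $\kappa_j=\frac1k\sum_i\kappa^i_j$. The rounds are then independent rounds of the Gaussian setting, and Proposition~\ref{prop:round} applies to each. So the left side of \eqref{eq:goal} is at most
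\[
 2(1-\eta)^R+\frac{L^2}{k}+\frac1{M\eta^2}\le\varepsilon .\qedhere
\]
\end{proof}

Propositions~\ref{prop:yes} and~\ref{prop:no} prove Theorem~\ref{thm:main}.

\section{Applications to metric equational reasoning}\label{sec:applications}

\subsection{Incompleteness}

Consider a graded $\V\lambda$-theory in the sense of~\cite[\S3]{dn23}, symmetric or not, where $\V$ is the metric quantale. Its signature may extend ours. We call the theory \emph{effective} if its signature and axioms are recursively enumerable. We call it \emph{sound at $\real$} if $\norm{\sem u-\sem{u'}}\le q$ for every theorem $u=_qu'$ between closed terms of our language of type $\real$. Nothing is required at other types.

The deductive system has one infinitary rule, (arch), which infers $v=_qw$ from the equations $v=_{q'}w$ for all $q'>q$. As with the approximate completeness theorem of~\cite{ns26}, this rule can be avoided at an arbitrarily small cost.

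\begin{lemma}\label{lem:arch}
If $v=_qw$ is a theorem and $\delta>0$ is rational, then $v=_{q+\delta}w$ has a finite derivation without \textup{(arch)}.
\end{lemma}
\begin{proof}
We use induction on derivations. For (arch), apply the induction hypothesis, with $\delta/2$, to the premiss labelled $q+\delta/2$. Every other rule has finitely many premisses. The label of its conclusion is obtained from theirs by sums, minima, multiplication by a grade, or weakening. It therefore suffices to apply the induction hypothesis to the premisses with a small enough $\delta'$, and then to weaken.
\end{proof}

\begin{theorem}[Incompleteness]\label{thm:incomplete}
For every $\varepsilon\in(0,2)$ there is a $k$ such that the following hold for closed terms of type $\typeA_k$.
\begin{enumerate}
\item[(i)] No function $d$ with $\dobs\le d\le\dden$ can be computed with error less than $1-\varepsilon/2$.
\item[(ii)] For every effective theory that is sound at $\real$, there are terms $v,w$ with $\dden(v,w)\le\varepsilon$ such that $v=_qw$ is a theorem for no $q<2$.
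\item[(iii)] Take any model whose distances between terms are computable from above, and are at least the total variation distance on closed terms of type $\real$. Then there are terms $v,w$ with $\dden(v,w)\le\varepsilon$ whose distance in this model is at least $2$. In particular the model is not fully abstract for $\dobs$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to a set $H$ that is recursively enumerable but not recursive. An algorithm as in (i) would decide $H$.

For (ii), let $J$ be the set of those $n$ for which $v_n=_qw_n$ is a theorem for some $q<2$. By Lemma~\ref{lem:arch}, $J$ is recursively enumerable. The congruence rule for application turns $v_n=_qw_n$ into $u\,v_n=_qu\,w_n$ for every closed $u:\typeA_k\multimap\real$. Soundness at $\real$ then gives $\dobs(v_n,w_n)\le q$, so $J$ is disjoint from $H$. Since the complement of $H$ is not recursively enumerable, some $n$ lies in neither set. The pair $v_n,w_n$ is as required.

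For (iii), let $J$ be the set of those $n$ for which the distance between $v_n$ and $w_n$ in the model is less than $2$. Application is non-expansive in a model, so the same argument applies.
\end{proof}

\begin{remark}
Clause (ii) is compatible with the completeness theorem of~\cite{dn23}. Together they show that every effective theory that is sound at $\real$ has an unintended model, in which two programs that are $\varepsilon$-close in $\Ban$ are at distance at least $2$. Note also that the proof of (ii) applies to any proof system with a recursively enumerable set of theorems that proves only correct upper bounds on $\dobs$.
\end{remark}

\subsection{First-order programs}

One may suspect that real arithmetic and Gaussian sampling already make distances uncomputable. The next result shows that, for programs with a real result, function types are needed.

\begin{proposition}\label{prop:first}
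Let $v,w:\real$ be terms in a common context of ground types, and suppose that $\multimap$ does not occur in their typing derivations. Then $\norm{\sem v-\sem w}$ can be computed from $v$ and $w$ to any given precision.
\end{proposition}
\begin{proof}
Symmetrisation is a contractive projection. So a type without $\multimap$ denotes a contractively complemented subspace of a tensor product of ground spaces. By induction, a derivation denotes the restriction of a circuit of operation symbols, where a promotion of grade $r$ makes $r$ copies of the circuit of its body. Hence $\sem v$ is given by a kernel $x\mapsto v_x$ on the tuples of ground inputs. Each $v_x$ is a mixture, with fixed rational weights, of the laws of finitely many polynomials $P(x,G)$, where $G$ is a standard Gaussian vector. These data are computable from $v$, and likewise for $w$. The distance is $\sup_x\norm{v_x-w_x}$.

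Let $\ell\ge1$ bound the dimension of $G$ and let $r\ge1$ bound the degrees. Let $\mathcal Q$ be the compact set of polynomials in $G$ of degree at most $r$ with mean $0$ and variance $1$. Write $\rho_Q$ for the law of $Q(G)$. We claim that, given $\delta>0$, one can compute finitely many rational boxes of coefficients that cover $\mathcal Q$, and for each box a rational step function within $\delta$ in norm of $\rho_Q$ for all $Q\in\mathcal Q$ in that box.

Assume the claim. Write $P(x,-)=a(x)+s(x)Q_x$, where $a(x)$ is the mean, $s(x)$ is the standard deviation, and $Q_x\in\mathcal Q$ when $s(x)>0$. All three are semialgebraic in $x$. When $s(x)>0$, replace the law of $P(x,G)$ by the image under $t\mapsto a(x)+s(x)t$ of the step function of the first box containing $Q_x$. When $s(x)=0$ the law is a point mass, which we keep. This changes $\norm{v_x-w_x}$ by at most $2\delta$, and makes it a semialgebraic function of $x$ with a computable definition. Its supremum is computable by Tarski's decision procedure.

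To prove the claim, let $Q\in\mathcal Q$. By the Gaussian Poincar\'e inequality, some derivative $\partial_iQ$ has $L^2$ norm at least $\ell^{-1/2}$. The Carbery--Wright inequality~\cite{cw01} states that $\Prb(|Q'(G)|\le t\norm{Q'}_2)\le Crt^{1/r}$ for non-zero polynomials $Q'$ of degree at most $r$, with an absolute constant $C$. So we can compute $\alpha>0$ and a cube, independent of $Q$, such that the part $\Omega$ of the cube where $|\partial_iQ|\ge\alpha$ has probability at least $1-\delta/8$.

A line in direction $i$ meets $\Omega$ in at most $2r$ intervals. On each of them $Q$ is monotone, $|\partial_iQ|\ge\alpha$, and $|\partial_i^2Q|$ has a computable bound. The image under $Q$ of the Gaussian measure on such an interval therefore has a density of computably bounded variation. Averaging over the lines shows that $\rho_Q$ is within $\delta/8$ of a measure whose density has variation at most a computable constant $C'$. Consequently $\norm{\rho_Q-\rho_Q\ast\Nor(0,\tau^2)}\le\delta/4+C'\tau$, which is at most $\delta/2$ for a computable $\tau>0$.

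Finally, $Q\mapsto\rho_Q\ast\Nor(0,\tau^2)$ is a computable map from coefficients to $L^1(\R)$. It sends $Q$ and $Q'$ to densities at distance at most $\Ex|Q(G)-Q'(G)|/\tau$. A sufficiently fine grid of boxes now gives the claim.
\end{proof}

\section{Conclusions and future work}

We showed that distances between second-order programs of a loop-free probabilistic graded $\lambda$-calculus cannot be approximated, whether they are defined by observation or by the Banach model. Completeness for the class of all models can therefore not be strengthened to completeness for the intended distance, whichever effective axioms are added. The cause is that continuous samples allow a program to check, with a fixed number of calls, that a function argument encodes a solution of a Diophantine equation.

Several questions remain. First, our grade $k$ is large and grows as $\varepsilon$ decreases. We do not know the least grade at which undecidability occurs, or whether one type serves for all $\varepsilon$. Second, the construction lets the environment choose arbitrarily small standard deviations. It would be useful to know which restrictions on noise make higher-order distances computable, since they would mark out fragments where complete axiomatisations can exist. Third, the construction obtains correlated samples from the graded Gaussian sampler, so it does not settle the purely linear language of~\cite{dn22}. Finally, Proposition~\ref{prop:first} treats a single real result, and we have not extended it to tuples.

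\begin{thebibliography}{99}\small
\bibitem{almss98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM} 45(3), 1998.
\bibitem{bcjsv20} G.~Barthe, R.~Chadha, V.~Jagannath, A.~P.~Sistla and M.~Viswanathan. Deciding differential privacy for programs with finite inputs and outputs. \emph{LICS}, 2020.
\bibitem{bchks96} M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi and M.~Sudan. Linearity testing in characteristic two. \emph{IEEE Trans.\ Inform.\ Theory} 42(6), 1996.
\bibitem{blr93} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J.~Comput.\ System Sci.} 47(3), 1993.
\bibitem{cw01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math.\ Res.\ Lett.} 8(3), 2001.
\bibitem{cdl15} R.~Crubill\'e and U.~Dal Lago. Metric reasoning about $\lambda$-terms: the affine case. \emph{LICS}, 2015.
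\bibitem{cdl17} R.~Crubill\'e and U.~Dal Lago. Metric reasoning about $\lambda$-terms: the general case. \emph{ESOP}, 2017.
\bibitem{dn22} F.~Dahlqvist and R.~Neves. An internal language for categories enriched over generalised metric spaces. \emph{CSL}, 2022.
\bibitem{dn23} F.~Dahlqvist and R.~Neves. A complete $\V$-equational system for graded $\lambda$-calculus. \emph{MFPS}, ENTICS 3, 2023. arXiv:2304.02082.
\bibitem{dhp23} U.~Dal Lago, N.~Hoshino and P.~Pistone. On the lattice of program metrics. \emph{FSCD}, 2023. arXiv:2302.05022.
\bibitem{df80} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann.\ Probab.} 8(4), 1980.
\bibitem{ds58} N.~Dunford and J.~T.~Schwartz. \emph{Linear Operators, Part I}. Interscience, 1958.
\bibitem{gnp20} M.~Gaboardi, K.~Nissim and D.~Purser. The complexity of verifying loop-free programs as differentially private. \emph{ICALP}, 2020.
\bibitem{gol81} W.~D.~Goldfarb. The undecidability of the second-order unification problem. \emph{Theoret.\ Comput.\ Sci.} 13(2), 1981.
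\bibitem{hyers} D.~H.~Hyers. On the stability of the linear functional equation. \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA} 27(4), 1941.
\bibitem{mip} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.
\bibitem{kkm19} B.~L.~Kaminski, J.-P.~Katoen and C.~Matheja. On the hardness of analyzing probabilistic programs. \emph{Acta Inform.} 56(3), 2019.
\bibitem{mpp16} R.~Mardare, P.~Panangaden and G.~Plotkin. Quantitative algebraic reasoning. \emph{LICS}, 2016.
\bibitem{mat93} Yu.~V.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{ns26} R.~Neves and B.~Salgado. Quantalic lambda-calculus and additive disjunction. arXiv:2608.06120, 2026.
\bibitem{ryan} R.~A.~Ryan. \emph{Introduction to Tensor Products of Banach Spaces}. Springer, 2002.
\bibitem{sz26} R.~Sarkis and F.~Zanasi. Complete diagrammatic axiomatisations of relative entropy. arXiv:2603.04530, 2026.
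\end{thebibliography}

\end{document}
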